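\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\vp}{\varepsilon}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Hermite Polynomials, Random Matrices\\ and Subexponential Operator Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Pisier's two main results on subexponential operator spaces: the Grothendieck factorization of completely bounded maps, and the existence of a non-exact $C^*$-algebra that is subexponential with constant $1$. Both follow from one moment inequality for polynomials in Gaussian matrices. To prove it we show that independent $m\times m$ GUE matrices, acting on polynomials of degree less than $q\le m$ in their own entries, agree with operators that lie within $2q/m$ of a free semicircular system. No linearization, asymptotic expansion or concentration of measure is needed.
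\end{abstract}

Grothendieck's theorem was carried over to exact operator spaces in \cite{JP,PS}, and an elementary passage from the first of these results to the second was found in \cite{RV}. In \cite{P2} Pisier showed that a growth condition can replace exactness. For a finite dimensional operator space $E$, let $K_E(N,C)$ be the least $K$ for which some linear map $f:E\to M_K$ satisfies
\begin{equation}\label{K}
\forall x\in M_N(E)\qquad \|(Id\otimes f)(x)\|\le\|x\|\le C\|(Id\otimes f)(x)\|.
\end{equation}
An operator space $E$ is \emph{$C$-subexponential} if $N^{-1}\log K_{E_0}(N,C)\to0$ for each finite dimensional $E_0\subset E$. It is \emph{subexponential} if there is such a $C$, and $C(E)$ is then the infimum of these constants.

A \emph{Ginibre matrix} $Y^{(m)}$ of size $m$ has independent centered complex Gaussian entries of variance $1/m$. We can write $Y^{(m)}=(X+\sqrt{-1}X')/\sqrt2$, where $X,X'$ are independent self-adjoint Gaussian matrices with the same law, called \emph{GUE matrices}. Throughout, $(Y_j^{(m)})_{j\ge1}$ and $(X_j^{(m)})_{j\ge1}$ denote independent sequences of Ginibre and of GUE matrices respectively. Nothing is assumed about the joint law for different sizes $m$. The two main results of \cite[\S4 and \S7]{P2} are the following.

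\begin{thmA}
Let $E,F$ be subexponential operator spaces. Every $u\in CB(E,F^*)$ factors as
$$E\overset{v}{\longrightarrow}H_r\oplus H'_c\overset{w}{\longrightarrow}F^*,\qquad \|v\|_{cb}\|w\|_{cb}\le 4C(E)C(F)\|u\|_{cb},$$
where $H_r$ is a row Hilbert space, $H'_c$ is a column Hilbert space, and the sum is block diagonal.
\end{thmA}

\begin{thmB}
For $\alpha\subset\N$ let $A(\alpha)$ be the unital $C^*$-algebra generated by the operators $\oplus_{m\in\alpha}Y_j^{(m)}$, $j\ge1$. Almost surely, for all infinite $\alpha$ simultaneously, $A(\alpha)$ is subexponential with constant $1$ and is not exact. In fact $K_E(N,1+\vp)\in O(N^4)$ for all $\vp>0$ and all finite dimensional $E\subset A(\alpha)$. The same holds with $X_j^{(m)}$ in place of $Y_j^{(m)}$.
\end{thmB}

In \cite{P2} the polynomial growth in Theorem B is stated with an exponent that may depend on $E$ and $\vp$. We do not revisit the further examples and growth estimates of that paper.

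We deduce both theorems from the inequality
\begin{equation}\label{main}
\big(\E\|P(X_1^{(m)},\dots,X_n^{(m)})\|^{2p}\big)^{1/2p}\le (km)^{1/2p}\Big(1+\frac{cp}{m}\Big)\|P(s_1,\dots,s_n)\|\qquad(pd\le m).
\end{equation}
Here $P$ is a non-commutative polynomial of degree at most $d$ with coefficients in $M_k$, $(s_j)$ is a free semicircular system, and $c$ depends only on $n$ and $d$.

An estimate of this kind is the real difficulty. For Theorem A, Pisier uses the Wick formula, an inequality of Buchholz \cite{Bu} and concentration of measure, following \cite{HT1}. For Theorem B he invokes the strong convergence theorem of Haagerup and Thorbj\o rnsen \cite{HT2} and tracks the constants through \cite{HST}. Later proofs of strong convergence use Gaussian interpolation and linearization \cite{BBH}, or polynomial interpolation and high order expansions in $1/m$ \cite{CGH}. Inequality \eqref{main} is a moment form of the GUE case of \cite[Th.~1.1]{CGH}, so what we offer is the proof and not the estimate. That proof, in \S\ref{s2}, consists of one commutation relation and one polar decomposition.

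The closest earlier work is that of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They let a Gaussian matrix act on Hermite polynomials of low degree and split it into a creation part and an annihilation part. We adopt this setting, and Lemma \ref{row} is a two-sided version of their basic computation. Their main inequalities concern degree one and reach the free norm through Lehner's variational formula, so that general polynomials would still require linearization. Also close is Shlyakhtenko's proof \cite{S} that matrices of $q$-creation operators, $|q|<1$, converge strongly because they satisfy the Cuntz--Toeplitz relations in the limit. The step we add is Lemma \ref{model}. It corrects the Gaussian creation operators, in low degree, to exact free creation operators, and thereby treats all polynomials and all coefficients at once. Its tools are old: see \cite{DN,JSW} for the passage from deformed creation operators to Cuntz isometries, and \cite{Po} for the Wold decomposition of a row isometry.

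The deductions in \S\S\ref{s3}--\ref{s5} are condensed from \cite{JP,PS,RV,P2} and are given in full. We quote only textbook facts, stated in \S\ref{s1} or where they are used. None of them is an upper bound for the norm of a random matrix.

\section{Background on operator spaces and semicircular systems}\label{s1}

For a linear map $f$ between operator spaces, $f_N=Id\otimes f$ is its action on $N\times N$ matrices. A map $u:E\to F^*$ corresponds to a bilinear form $\varphi$ on $E\times F$, and $\|u\|_{cb}=\sup_N\|\varphi_N\|$, where
$$\varphi_N:M_N(E)\times M_N(F)\to M_N\otimes M_N,\qquad \varphi_N(x\otimes a,y\otimes b)=\varphi(a,b)\,x\otimes y.$$
For a finite family $a=(a_j)$ of operators put $\|a\|_R=\|\sum a_ja_j^*\|^{1/2}$ and $\|a\|_C=\|\sum a_j^*a_j\|^{1/2}$. These are the norms of the row and of the column with entries $a_j$. Neither changes when the $a_j$ are mixed by a scalar unitary matrix.

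An operator space is \emph{exact} if there is $C$ such that each finite dimensional subspace has a map $f$ into some $M_K$ that satisfies \eqref{K} for all $N$ at once. We use three standard facts (see \cite{ER} and \cite[Ch.~2, 5, 17]{P1}).

\begin{itemize}
\item[(F1)] On $E\otimes F$ the formula $\|z\|_h=\inf\{\|a\|_R\|b\|_C\mid z=\sum a_j\otimes b_j\}$ defines a norm. If $|\varphi(z)|\le\lambda\|z\|_h$ for all $z$, then $u=wv$ with $v:E\to H_r$, $w:H_r\to F^*$, $\|v\|_{cb}\le1$ and $\|w\|_{cb}\le\lambda$. Exchanging $R$ and $C$ gives a norm $\|z\|_{h'}$ with the same property for column spaces.
\item[(F2)] If $A_0$ is a dense subspace of an operator space $A$ and $\vp>0$, every finite dimensional subspace of $A$ is completely $(1+\vp)$-isomorphic to a subspace of $A_0$.
\item[(F3)] A nuclear $C^*$-algebra is exact, and any $C>1$ can be used.
\end{itemize}

Let $\cl F=\oplus_{i\ge0}(\C^n)^{\otimes i}$ be the full Fock space. Put $\ell_j\xi=e_j\otimes\xi$ and $s_j=\ell_j+\ell_j^*$. The vacuum state $\tau$ is a faithful trace on $C^*(s_1,\dots,s_n)$ \cite{VDN}, and $C^*(\ell_1,\dots,\ell_n)$ is nuclear \cite{Cu}. Since $\ell_i^*\ell_j=\delta_{ij}I$, we have $\|s_j\|\le2$ and
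\begin{equation}\label{free}
\Big\|\sum a_j\otimes s_j\Big\|\le\Big\|\sum a_j\otimes \ell_j^*\Big\|+\Big\|\sum a_j\otimes \ell_j\Big\|=\|a\|_R+\|a\|_C .
\end{equation}

Let $\cl P_{n,d}$ be the span of the words $J$ of length at most $d$ in $n$ letters. For $P=\sum a_J\otimes J\in M_k\otimes\cl P_{n,d}$ and a tuple $x$ of self-adjoint operators we write $P(x)=\sum a_J\otimes x^J$. The operators $s^J$ are linearly independent, because $s^J$ sends the vacuum to the basis tensor indexed by $J$ plus shorter tensors. The coefficient functionals on their span are bounded, hence completely bounded. So there is $c_0=c_0(n,d)\ge1$ such that
\begin{equation}\label{coef}
\forall k\ \ \forall P\in M_k\otimes\cl P_{n,d}\qquad \sum\|a_J\|\le c_0\|P(s)\|.
\end{equation}

\section{Hermite polynomials and random matrices}\label{s2}

Fix $n,m$ and write $X_j=X_j^{(m)}$ for $1\le j\le n$. These matrices are linear functions of $nm^2$ independent standard real Gaussian variables $g_\nu$. Let $\Gamma_p\subset L_2$ be the complex span of the Hermite polynomials of total degree $p$ in the $g_\nu$. The spaces $\Gamma_p$ are finite dimensional and mutually orthogonal. The derivative $\partial_\nu=\partial/\partial g_\nu$ maps $\Gamma_{p+1}$ to $\Gamma_p$, and integration by parts gives $\partial_\nu^*=g_\nu-\partial_\nu$. Moreover
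\begin{equation}\label{ccr}
\partial_\mu\partial_\nu^*=\delta_{\mu\nu}I+\partial_\nu^*\partial_\mu,\qquad\qquad \sum\nolimits_\nu\|\partial_\nu\xi\|^2=p\|\xi\|^2\quad(\xi\in\Gamma_p).
\end{equation}

The rescaled entries $\sqrt m\,X_j(r,i)$ form an orthonormal basis of $\Gamma_1$. Thus $\sqrt m\,X_j(r,i)=\sum_\nu U_{jri,\nu}\,g_\nu$ for a unitary matrix $U$, and $\overline{U_{jri,\nu}}=U_{jir,\nu}$ because $X_j$ is self-adjoint. The operators $\partial_{jri}=\sum_\nu\overline{U_{jri,\nu}}\,\partial_\nu$ again satisfy \eqref{ccr}, and multiplication by $\sqrt m\,X_j(r,i)$ equals $\partial_{jri}^*+\partial_{jir}$.

Let $\cl H_p=\C^m\otimes\Gamma_p$. We view its elements as random vectors in $\C^m$, on which $X_j$ acts by multiplication. By the above,
$$X_j=L_j+L_j^*,\qquad\text{where}\quad L_j=m^{-1/2}\sum\nolimits_{r,i}e_{ri}\otimes\partial_{jri}^*\quad\text{maps }\cl H_p\text{ into }\cl H_{p+1}.$$

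\begin{lem}\label{row}
The operator $L:\C^n\otimes\cl H_p\to\cl H_{p+1}$ defined by $L(e_j\otimes\xi)=L_j\xi$ satisfies
$$\|L^*L-I\|\le p/m.$$
\end{lem}

\begin{proof}
A vector $\xi\in\C^n\otimes\cl H_p$ has components $\xi_\beta\in\Gamma_p$ indexed by the pairs $\beta=(j,i)$. Write $\partial_{r\beta}$ for $\partial_{jri}$. The $r$-th coordinate of $L\xi$ is $m^{-1/2}\sum_\beta\partial_{r\beta}^*\xi_\beta$. By the first identity in \eqref{ccr},
$$\|L\xi\|^2=\frac1m\sum_{r,\beta,\gamma}\langle\partial_{r\beta}^*\xi_\beta,\partial_{r\gamma}^*\xi_\gamma\rangle=\|\xi\|^2+\frac1m\sum_{r,\beta,\gamma}\langle\partial_{r\gamma}\xi_\beta,\partial_{r\beta}\xi_\gamma\rangle .$$
By Cauchy--Schwarz the last sum has modulus at most $\sum_{r,\beta,\gamma}\|\partial_{r\gamma}\xi_\beta\|^2$. This equals $p\|\xi\|^2$ by the second identity in \eqref{ccr}.
\end{proof}

\begin{lem}\label{model}
Let $1\le q\le m$. There are a Hilbert space $W$, an isometric inclusion $\cl H_0\oplus\dots\oplus\cl H_q\subset\cl F\otimes W$, and self-adjoint operators $T_1,\dots,T_n$ on $\cl F\otimes W$ such that
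$$T_j=X_j\ \text{ on }\ \cl H_0\oplus\dots\oplus\cl H_{q-1}\qquad\text{and}\qquad\|T_j-s_j\otimes I\|\le 2q/m.$$
\end{lem}

\begin{proof}
Let $p<q$. By Lemma \ref{row}, $L$ is injective on $\C^n\otimes\cl H_p$. So in its polar decomposition $L=V|L|$ the operator $V:\C^n\otimes\cl H_p\to\cl H_{p+1}$ is an isometry, and
\begin{equation}\label{polar}
\|L-V\|=\big\||L|-I\big\|\le\|L^*L-I\|\le q/m.
\end{equation}
Let $W_{p+1}\subset\cl H_{p+1}$ be the orthogonal complement of the range of $V$, and let $W_0=\cl H_0$. Using $V$ we identify $\cl H_{p+1}$ with $W_{p+1}\oplus(\C^n\otimes\cl H_p)$. By induction,
$$\cl H_p=\bigoplus\nolimits_{i=0}^p(\C^n)^{\otimes i}\otimes W_{p-i}\qquad(0\le p\le q).$$

Put $W=W_0\oplus\dots\oplus W_q$, and grade $\cl F\otimes W$ by giving degree $i+p$ to $(\C^n)^{\otimes i}\otimes W_p$. For $p\le q$ the part of degree $p$ is then exactly $\cl H_p$. For $p<q$ and $\xi\in\cl H_p$ we have $V(e_j\otimes\xi)=(\ell_j\otimes I)\xi$.

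Define $\widetilde L_j$ on $\cl F\otimes W$ to be $L_j$ in degrees less than $q$, and $\ell_j\otimes I$ in the other degrees. Both $\widetilde L_j$ and $\ell_j\otimes I$ raise the degree by one, so \eqref{polar} gives $\|\widetilde L_j-\ell_j\otimes I\|\le q/m$. For the same reason $\widetilde L_j^*$ agrees with $L_j^*$ in degrees at most $q$. Take $T_j=\widetilde L_j+\widetilde L_j^*$.
\end{proof}

\begin{thm}\label{mom}
For $n,d\ge1$ there is $c=c(n,d)\ge d$ such that \eqref{main} holds for all integers $k,m,p\ge1$ with $pd\le m$ and all $P\in M_k\otimes\cl P_{n,d}$.
\end{thm}

\begin{proof}
Apply Lemma \ref{model} with $q=pd$. Let $Q=\cdots PP^*P$ be the alternating product of $p$ factors, so that $Q^*Q=(P^*P)^p$ and $Q$ has degree at most $q$. Let $e$ run over an orthonormal basis of the constant vectors $\C^k\otimes\cl H_0=\C^{km}$. When a word of length at most $q$ is applied to $e$, each letter acts on a polynomial of degree less than $q$. Hence $Q(X)e=Q(T)e$, and
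$$\E\|P(X)\|^{2p}\le\E\,{\rm tr}\,Q(X)^*Q(X)=\sum\nolimits_e\|Q(T)e\|^2\le km\,\|P(T)\|^{2p}.$$
We have $\|T_j\|\le4$. Replacing one letter at a time gives $\|T^J-s^J\otimes I\|\le d4^dq/m$ for every word of length at most $d$. By \eqref{coef}, $\|P(T)\|\le(1+cp/m)\|P(s)\|$ with $c=d^24^dc_0$.
\end{proof}

\begin{rem}
In degree one, Lemma \ref{row} alone gives a bound that does not involve $n$. The operator $\sum a_j\otimes L_j$ is the column $(a_j)$ followed by $L$, so its norm in degrees at most $p$ is at most $(1+p/m)^{1/2}\|a\|_C$. The operator $\sum a_j\otimes L_j^*$ is bounded likewise, with $\|a\|_R$. The trace computation above then yields, for all $p\ge1$ and $a_j\in M_k$,
$$\Big(\E\Big\|\sum a_j\otimes X_j\Big\|^{2p}\Big)^{1/2p}\le(km)^{1/2p}(1+p/m)^{1/2}(\|a\|_R+\|a\|_C).$$
Compare \cite{HT1} and \cite[Th.~1.5]{BKNPW}.
\end{rem}

\section{Grothendieck's theorem for tight operator spaces}\label{s3}

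The following is a variant of the complete tightness of \cite{P2}.

\begin{dfn}
A number $C$ is a \emph{tightness constant} for $E$ if, for every $D$ and every finite family $a$ in $M_D(E)$,
$$\limsup_{m\to\infty}\Big(\E\Big\|\sum X_j^{(m)}\otimes a_j\Big\|^2\Big)^{1/2}\le C(\|a\|_R+\|a\|_C).$$
\end{dfn}

In this section $C_E,C_F$ are tightness constants for $E,F$. We fix $u\in CB(E,F^*)$ with bilinear form $\varphi$, and set $\lambda=C_EC_F\|u\|_{cb}$. The first half of the next proof follows \cite{JP,P2}. The second half is the device of \cite{RV}, based on the embezzling vector of \cite{DH}.

\begin{lem}\label{weights}
For all finite families $a_j\in E$, $b_j\in F$ and $t_j>0$,
$$\Big|\sum\varphi(a_j,b_j)\Big|\le\lambda\big(\|a\|_R+\|(t_ja_j)\|_C\big)\big(\|b\|_C+\|(t_j^{-1}b_j)\|_R\big).$$
\end{lem}

\begin{proof}
Let $x_j\in M_D(E)$ and $y_j\in M_D(F)$. Put $S=\sum X_j^{(m)}\otimes x_j$ and $S'=\sum\overline{X_j^{(m)}}\otimes y_j$. The entrywise conjugates are again independent GUE matrices. Also $\E\,X_j^{(m)}\otimes\overline{X_{j'}^{(m)}}=\delta_{jj'}\Pi$, where $\Pi=m^{-1}\sum e_{ri}\otimes e_{ri}$ is a rank one projection. Up to the order of the tensor factors, $\E\,\varphi_{mD}(S,S')=\Pi\otimes\sum\varphi_D(x_j,y_j)$. The norm of this matrix is at most $\|u\|_{cb}\E(\|S\|\|S'\|)$. Applying Cauchy--Schwarz and letting $m\to\infty$, we get
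\begin{equation}\label{jp}
\Big\|\sum\varphi_D(x_j,y_j)\Big\|\le\lambda(\|x\|_R+\|x\|_C)(\|y\|_R+\|y\|_C).
\end{equation}

For $1\le r,i\le D$ let $\mu_j(r,i)$ be the length of $(r-1,r]\cap((i-1)t_j^2,it_j^2]$. Then $\sum_i\mu_j(r,i)\le1$ and $\sum_r\mu_j(r,i)\le t_j^2$. Hence the families
$$x_{jri}=\mu_j(r,i)^{1/2}\,e_{ri}\otimes a_j,\qquad y_{jri}=t_j^{-1}\mu_j(r,i)^{1/2}\,e_{ri}\otimes b_j$$
satisfy
$$\|x\|_R\le\|a\|_R,\quad\|x\|_C\le\|(t_ja_j)\|_C,\quad\|y\|_R\le\|(t_j^{-1}b_j)\|_R,\quad\|y\|_C\le\|b\|_C.$$
Let $Z=\sum_1^D1/r$ and consider the unit vector $\zeta=Z^{-1/2}\sum_1^Dr^{-1/2}e_r\otimes e_r$. Then
$$\Big\langle\sum\varphi_D(x_{jri},y_{jri})\zeta,\zeta\Big\rangle=\sum\theta_j\varphi(a_j,b_j),$$
where
$$\theta_j=\frac1{t_jZ}\sum_{r,i}\frac{\mu_j(r,i)}{\sqrt{ri}}=\frac1{t_jZ}\int_0^{D\min(1,t_j^2)}\frac{d\rho}{\sqrt{\lceil\rho\rceil\lceil\rho/t_j^2\rceil}}.$$
The integrand is bounded and is equivalent to $t_j/\rho$ at infinity, while $Z\sim\log D$. So $\theta_j\to1$ as $D\to\infty$, and the lemma follows from \eqref{jp}.
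\end{proof}

The passage to a factorization is the duality argument of \cite{OP,PS}.

\begin{thm}\label{fact}
The map $u$ factors as $u=wv$ through a space $H_r\oplus H'_c$, with $\|v\|_{cb}\|w\|_{cb}\le4\lambda$.
\end{thm}

\begin{proof}
Take two representations $z=\sum a_j\otimes b_j=\sum a'_j\otimes b'_j$ of a nonzero tensor. We regard $a,a'$ as rows and $b,b'$ as columns. For a scalar unitary matrix $U$, the change $(a,b)\mapsto(aU,U^*b)$ preserves $z$ and all row and column norms. If $a$ or $b$ is linearly dependent, such a change produces a zero term, which we delete. So, without increasing any of these norms, we may assume that each of $a,b,a',b'$ is linearly independent. After scaling we may also assume $\|a\|_R=\|b\|_C$ and $\|a'\|_C=\|b'\|_R$.

Now $a'=a\gamma$ and $b'=\gamma^{-1}b$ for an invertible scalar matrix $\gamma$. By the singular value decomposition of $\gamma$, a unitary change in each representation makes $a'_j=t_ja_j$ and $b'_j=t_j^{-1}b_j$ with $t_j>0$. Lemma \ref{weights} gives
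$$|\varphi(z)|\le\lambda(\|a\|_R+\|a'\|_C)^2\le2\lambda\big(\|a\|_R\|b\|_C+\|a'\|_C\|b'\|_R\big).$$
Thus $|\varphi(z)|\le2\lambda(\|z\|_h+\|z\|_{h'})$. By Hahn--Banach, $\varphi=\varphi'+\varphi''$ with $|\varphi'(z)|\le2\lambda\|z\|_h$ and $|\varphi''(z)|\le2\lambda\|z\|_{h'}$. By (F1), $u=w'v'+w''v''$, where the first term factors through a row space and the second through a column space, $v',v''$ are complete contractions, and $\|w'\|_{cb},\|w''\|_{cb}\le2\lambda$. Take $v=(v',v'')$ and $w(\xi,\eta)=w'\xi+w''\eta$.
\end{proof}

\section{Tightness of subexponential operator spaces}\label{s4}

\begin{thm}\label{tight}
If $E$ is subexponential, then $C(E)$ is a tightness constant for $E$.
\end{thm}

\begin{proof}
Let $C>C(E)$ and $a_1,\dots,a_n\in M_D(E)$. Let $E_0$ be the span of the entries of the $a_j$. For large $m$ choose $f:E_0\to M_K$ as in \eqref{K}, with $N=mD$ and $K=K_{E_0}(mD,C)$. Put $b_j=f_D(a_j)\in M_{DK}$. When $m\ge n$, \eqref{K} gives
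$$\|b\|_R\le\|a\|_R,\qquad\|b\|_C\le\|a\|_C,\qquad\Big\|\sum X_j^{(m)}\otimes a_j\Big\|\le C\Big\|\sum X_j^{(m)}\otimes b_j\Big\|.$$
Fix $0<\vp<1$ and apply Theorem \ref{mom} with $d=1$ and $p=\lceil\vp m\rceil$. Together with \eqref{free} it gives
$$\Big(\E\Big\|\sum X_j^{(m)}\otimes a_j\Big\|^2\Big)^{1/2}\le C\,(DKm)^{1/2p}(1+cp/m)(\|a\|_R+\|a\|_C).$$
Since $\log K\in o(m)$, we have $(DKm)^{1/2p}\to1$. Let $m\to\infty$, then $\vp\to0$, then $C\to C(E)$.
\end{proof}

Theorem A follows from Theorems \ref{fact} and \ref{tight}.

\begin{rem}
Splitting each $Y_j^{(m)}$ into two GUE matrices replaces $a_j$ by the pair $(a_j,\sqrt{-1}a_j)/\sqrt2$. This changes neither $\|a\|_R$ nor $\|a\|_C$. So Theorem \ref{tight} also shows that a $C$-subexponential space is completely $2C$-tight in the sense of \cite{P2}.
\end{rem}

\section{Non-exact subexponential $C^*$-algebras}\label{s5}

As in \cite{P2}, we begin with a deterministic statement. Let $\tau_m$ be the normalized trace on $M_m$. Consider self-adjoint matrices $x_j(m)\in M_m$, for $j,m\ge1$, with the following properties.

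\begin{itemize}
\item[(i)] For all $n,d$ and $P\in\cl P_{n,d}$ we have $\tau_m(P(x(m)))\to\tau(P(s))$ as $m\to\infty$.
\item[(ii)] For all $n,d$ and $\vp>0$ there is $\kappa$ such that $\|P(x(m))\|\le(1+\vp)\|P(s)\|$ whenever $P\in M_k\otimes\cl P_{n,d}$ and $m\ge\kappa k^2$.
\item[(iii)] The numbers $\sigma_j=\sup_m\|x_j(m)\|$ are finite, and $\liminf_n n^{-1}\sum_1^n\sigma_j^2<\infty$.
\end{itemize}

\begin{lem}\label{det}
Assume {\rm(i)--(iii)}, and let $\alpha\subset\N$ be infinite. Let $A$ be the unital $C^*$-algebra generated by the operators $u_j=\oplus_{m\in\alpha}x_j(m)$. Then $K_E(N,1+\vp)\in O(N^4)$ for all $\vp>0$ and all finite dimensional $E\subset A$, and $A$ is not exact.
\end{lem}

\begin{proof}
By (F2), for the first assertion it suffices to treat $E=\{P(u)\mid P\in\cl P_{n,d}\}$. Let $P\in M_N\otimes\cl P_{n,d}$. By (i), for every $p$,
$$\big((\tau_N\otimes\tau)|P(s)|^{2p}\big)^{1/2p}\le\liminf\nolimits_m\|P(x(m))\|\le\|P(u)\|.$$
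Since $\tau$ is faithful, letting $p\to\infty$ gives
\begin{equation}\label{low}
\|P(s)\|\le\|P(u)\|.
\end{equation}
By (F3) there is a map $g:\{P(s)\mid P\in\cl P_{n,d}\}\to M_K$ that satisfies \eqref{K} for all $N$ with $C=1+\vp$. Take $\kappa$ from (ii), fix $N$, and define $f$ on $E$ by
$$f(P(u))=g(P(s))\oplus\bigoplus_{m\in\alpha,\ m<\kappa N^2}P(x(m)).$$
By \eqref{low}, $f$ is well defined and completely contractive. For $P\in M_N\otimes\cl P_{n,d}$, each block of $P(u)$ that is omitted here satisfies, by (ii),
$$\|P(x(m))\|\le(1+\vp)\|P(s)\|\le(1+\vp)^2\|g_N(P(s))\|.$$
Hence $\|P(u)\|\le(1+\vp)^2\|f_N(P(u))\|$, and therefore
\begin{equation}\label{growth}
K_E(N,(1+\vp)^2)\le K+\sum_{m\in\alpha,\ m<\kappa N^2}m\ \in O(N^4).
\end{equation}
As $\vp$ is arbitrary, this proves the first assertion.

Suppose now that $A$ is exact, with constant $C$. Fix $n$ and choose $f:{\rm span}[u_1,\dots,u_n]\to M_k$ that satisfies \eqref{K} for all $N$. Put $b_j=f(u_j)$, so that $\|b_j\|\le\sigma_j$. For $m\in\alpha$ we have
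\begin{align*}
\sum_1^n\tau_m(x_j(m)^2)&\le\Big\|\sum_1^n\overline{x_j(m)}\otimes x_j(m)\Big\|\le\Big\|\sum_1^n\overline{x_j(m)}\otimes u_j\Big\|\\
&\le C\Big\|\sum_1^n\overline{x_j(m)}\otimes b_j\Big\|=C\Big\|\sum_1^n\overline{b_j}\otimes x_j(m)\Big\|.
\end{align*}
The first inequality comes from testing on the unit vector $m^{-1/2}\sum e_r\otimes e_r$. Let $m\to\infty$ in $\alpha$. Using (i), then (ii) with $\vp=1$, then \eqref{free}, we obtain
$$n\le2C\Big\|\sum_1^n\overline{b_j}\otimes s_j\Big\|\le4C\Big(\sum_1^n\sigma_j^2\Big)^{1/2}.$$
This holds for every $n$, which contradicts (iii).
\end{proof}

\begin{lem}\label{as}
Almost surely, the matrices $x_j(m)=X_j^{(m)}$ satisfy {\rm(i)--(iii)}.
\end{lem}

\begin{proof}
Property (i) is Voiculescu's theorem on convergence in moments \cite{V}, in its almost sure form \cite[Th.~5.4.2]{AGZ}. It needs no assumption on the joint law for different $m$, since the variances of the traces are $O(m^{-2})$.

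For (ii), fix $n,d$ and $0<\vp<1$, and let $M=\dim\cl P_{n,d}$. For $m$ large put $p=\lfloor\vp m/c\rfloor$ and $k=\lfloor(m/\kappa)^{1/2}\rfloor$, where $\kappa\ge1$ will be chosen in a moment. Note that $pd\le m$. Give $M_k\otimes\cl P_{n,d}$ the norm $P\mapsto\|P(s)\|$. For $P$ in the unit ball, Theorem \ref{mom} and Markov's inequality give
$$\P\{\|P(X^{(m)})\|>(1+\vp)^2\}\le km(1+\vp)^{-2p}.$$
By the usual volume bound, the unit ball contains an $\vp$-net with at most $(3/\vp)^{2Mk^2}$ points. The probability that $\|P(X^{(m)})\|>(1+\vp)^2$ at some point of the net is therefore at most
$$m^2\,(3/\vp)^{2Mm/\kappa}(1+\vp)^{-2\lfloor\vp m/c\rfloor}.$$
If $\kappa$ is large enough, this decays exponentially in $m$. By Borel--Cantelli, almost surely, for all but finitely many $m$, the linear map $P\mapsto P(X^{(m)})$ is bounded by $(1+\vp)^2$ on the net. Its norm is then at most $(1+\vp)^2/(1-\vp)$. Smaller coefficients are covered by placing them in a corner of $M_k$. The exceptional values of $m$ are excluded by increasing $\kappa$, which may depend on the sample point. Taking all $n,d$ and a sequence of $\vp$ tending to $0$, we obtain (ii).

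For (iii), Theorem \ref{mom} with $n=d=k=1$ and $p=m$ gives $\E\|X_j^{(m)}\|^{2m}\le mB^{2m}$ for an absolute constant $B$. Since $t^2\le1+t^{2m}$ for $t\ge0$,
$$\E\Big(\frac{\sigma_j}{2B}\Big)^2\le1+\sum_m\E\Big(\frac{\|X_j^{(m)}\|}{2B}\Big)^{2m}\le1+\sum_mm4^{-m}<2.$$
So each $\sigma_j$ is almost surely finite, and Fatou's lemma gives $\E\liminf_nn^{-1}\sum_1^n\sigma_j^2\le8B^2$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Properties (i)--(iii) do not involve $\alpha$, so Lemmas \ref{det} and \ref{as} prove the GUE case for all infinite $\alpha$ at once. In the Ginibre case write $Y_j^{(m)}=(X_{2j-1}^{(m)}+\sqrt{-1}X_{2j}^{(m)})/\sqrt2$. The block sums of the $Y_j^{(m)}$ and those of the $X_j^{(m)}$ then generate the same $C^*$-algebra.
\end{proof}

\begin{rem}
For $\alpha=\{2^i\mid i\ge0\}$ the sum in \eqref{growth} is $O(N^2)$. The non-exact algebra $A(\alpha)$ then satisfies $K_E(N,1+\vp)\in O(N^2)$ for all $\vp>0$ and all finite dimensional $E$. In \cite[\S8]{P2} this rate is obtained for certain operator spaces, with $2+\vp$ in place of $1+\vp$.
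\end{rem}

\begin{thebibliography}{BKNPW}

\bibitem[AGZ]{AGZ} G.W. Anderson, A. Guionnet and O. Zeitouni, \emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem[BBH]{BBH} A.S. Bandeira, M.T. Boedihardjo and R. van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} {\bf 234} (2023), 419--487.

\bibitem[BKNPW]{BKNPW} A.S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti and R. Wang, Matrix concentration and equivalent operators on Fock spaces, arXiv:2610.01982.

\bibitem[Bu]{Bu} A. Buchholz, Operator Khintchine inequality in non-commutative probability, \emph{Math. Ann.} {\bf 319} (2001), 1--16.

\bibitem[CGH]{CGH} C.-F. Chen, J. Garza-Vargas and R. van Handel, A new approach to strong convergence II. The classical ensembles, arXiv:2412.00593.

\bibitem[Cu]{Cu} J. Cuntz, Simple $C^*$-algebras generated by isometries, \emph{Comm. Math. Phys.} {\bf 57} (1977), 173--185.

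\bibitem[DH]{DH} W. van Dam and P. Hayden, Universal entanglement transformations without communication, \emph{Phys. Rev. A} {\bf 67} (2003), 060302.

\bibitem[DN]{DN} K. Dykema and A. Nica, On the Fock representation of the $q$-commutation relations, \emph{J. Reine Angew. Math.} {\bf 440} (1993), 201--212.

\bibitem[ER]{ER} E.G. Effros and Z.-J. Ruan, \emph{Operator Spaces}, Oxford University Press, 2000.

\bibitem[HST]{HST} U. Haagerup, H. Schultz and S. Thorbj\o rnsen, A random matrix approach to the lack of projections in $C^*_{\rm red}(\mathbb F_2)$, \emph{Adv. Math.} {\bf 204} (2006), 1--83.

\bibitem[HT1]{HT1} U. Haagerup and S. Thorbj\o rnsen, Random matrices and $K$-theory for exact $C^*$-algebras, \emph{Doc. Math.} {\bf 4} (1999), 341--450.

\bibitem[HT2]{HT2} U. Haagerup and S. Thorbj\o rnsen, A new application of random matrices: ${\rm Ext}(C^*_{\rm red}(\mathbb F_2))$ is not a group, \emph{Ann. of Math.} {\bf 162} (2005), 711--775.

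\bibitem[JSW]{JSW} P.E.T. J\o rgensen, L.M. Schmitt and R.F. Werner, $q$-canonical commutation relations and stability of the Cuntz algebra, \emph{Pacific J. Math.} {\bf 165} (1994), 131--151.

\bibitem[JP]{JP} M. Junge and G. Pisier, Bilinear forms on exact operator spaces and $B(H)\otimes B(H)$, \emph{Geom. Funct. Anal.} {\bf 5} (1995), 329--363.

\bibitem[OP]{OP} T. Oikhberg and G. Pisier, The ``maximal'' tensor product of operator spaces, \emph{Proc. Edinburgh Math. Soc.} {\bf 42} (1999), 267--284.

\bibitem[P1]{P1} G. Pisier, \emph{Introduction to Operator Space Theory}, Cambridge University Press, 2003.

\bibitem[P2]{P2} G. Pisier, Random matrices and subexponential operator spaces, \emph{Israel J. Math.} {\bf 203} (2014), 223--273; arXiv:1212.2053.

\bibitem[PS]{PS} G. Pisier and D. Shlyakhtenko, Grothendieck's theorem for operator spaces, \emph{Invent. Math.} {\bf 150} (2002), 185--217.

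\bibitem[Po]{Po} G. Popescu, Isometric dilations for infinite sequences of noncommuting operators, \emph{Trans. Amer. Math. Soc.} {\bf 316} (1989), 523--536.

\bibitem[RV]{RV} O. Regev and T. Vidick, Elementary proofs of Grothendieck theorems for completely bounded norms, \emph{J. Operator Theory} {\bf 71} (2014); arXiv:1206.4025.

\bibitem[S]{S} D. Shlyakhtenko, Failure of strong convergence of matrices with fermionic entries, arXiv:2606.28648.

\bibitem[V]{V} D. Voiculescu, Limit laws for random matrices and free products, \emph{Invent. Math.} {\bf 104} (1991), 201--220.

\bibitem[VDN]{VDN} D. Voiculescu, K. Dykema and A. Nica, \emph{Free Random Variables}, American Mathematical Society, 1992.

\end{thebibliography}
\end{document}
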